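\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumerate,fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gr}{gr}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{empt}[prop]{}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ntn}[prop]{Notation}
\numberwithin{equation}{prop}

\begin{document}

\title{Weak completions of group rings: the noetherian property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cV$ be a complete discrete valuation ring. We prove that the weak completion of $\cV[G]$ is noetherian when $G$ is a finitely generated virtually nilpotent group, a lattice in an exponential solvable Lie group, or a polycyclic metabelian group. The proof rests on a form of Hall's basis theorem with linear bounds on supports.
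\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a complete discrete valuation ring $\cV$, with uniformizer $\pi$, valuation $v$ and residue field $k$. The characteristics are arbitrary. To a finitely generated commutative $\cV$-algebra, Monsky and Washnitzer attached its weak completion, which consists of the series whose degrees grow at most linearly with the valuation (see \cite{MW}). Fulton proved that this ring is noetherian (see \cite{Ful}). This is why its ideals are closed, and why questions of linear algebra over it can be decided after $\pi$-adic completion. Fulton's theorem has been extended in two directions. Wan allowed other growth conditions in the commutative case (see \cite{Wan}). Caro treated noncommutative filtered rings whose associated graded ring is noetherian, such as rings of differential operators of finite level (see \cite[1.1]{Car}).

Group rings are another classical source of noetherian rings. Let $G$ be a finitely generated group, with word length $|\cdot|$. The weak completion of $\cV[G]$ is
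$$\cV[G]^\dag=\Big\{\sum_{g\in G}a_g\,g\ ;\ a_g\in\cV,\ \text{there is $c>0$ such that } v(a_g)\geq \frac{|g|}{c}-1\text{ for all }g\Big\}.$$
This algebra was described by Meyer and Mukherjee (see \cite{MM}), in connection with non-archimedean cyclic homology (see \cite{CMM}). Its homological algebra was studied by Mukherjee, notably for hyperbolic groups (see \cite{Muk}). It can be noetherian only if its quotient $k[G]$ is. The groups for which $k[G]$ is known to be noetherian are the virtually polycyclic ones, by a theorem of Hall (see \cite{Hal}).

When $G$ is virtually abelian, $\cV[G]^\dag$ is noetherian by Fulton's theorem. To our knowledge the question has been open for every other virtually polycyclic group. The criterion on the graded ring fails for the Heisenberg group and for all groups of exponential growth (see \ref{gr-not}). In this paper we answer it positively for virtually nilpotent groups, for lattices in exponential solvable Lie groups, and for polycyclic metabelian groups. For an arbitrary virtually polycyclic group we obtain the same result for a possibly larger completion. We do not settle the case of $\cV[G]^\dag$ itself for the remaining polycyclic groups (see \ref{open}).

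\bigskip
The paper is organized as follows. In the first chapter we isolate the estimate that is needed. Let $R$ be a left noetherian ring and $D$ a matrix over $R[G]$. We look for a function $\varphi$ on $G$, comparable to a given length function and Lipschitz for it, such that every solvable system $aD=f$ has a solution with
$$\max_{\supp a}\varphi\leq\max_{\supp f}\varphi+C.$$
The loss has to be additive, because the division will be iterated. The function $\varphi$ is allowed to depend on $D$. When it always exists, we say that the division property holds (see \ref{div}). We then make the inductive step of Hall's proof quantitative (see \ref{hall}).

In the second chapter we apply this step to Mal'cev coordinates, scaled according to their weights and multiplied by rapidly decreasing constants. This gives the division property for virtually nilpotent groups (see \ref{nilp}). Next let $G$ be virtually polycyclic, and let $S$ be a nilpotent normal subgroup with virtually nilpotent quotient. We obtain the division property for a length function $\ell_S$ which measures $S$ logarithmically (see \ref{polyc}). For lattices in exponential solvable Lie groups, $S$ can be chosen so that $\ell_S$ is equivalent to the word length (see \ref{lattice}). As an application, the word problem of every finitely generated abelian-by-polycyclic group can be solved in time $2^{O(n)}$ (see \ref{word}).

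The third chapter treats metabelian groups. Here eigenvalues of absolute value $1$ and of infinite order may occur, and a different argument is needed. We show that, for a fixed matrix $D$ over a Laurent polynomial ring, a solvable system $aD=f$ has a solution supported within bounded distance of the Newton polytope of $f$, whatever the shape of this polytope (see \ref{newton}). The closest results we know bound the solutions by dilates of a polytope attached to the generators (see \cite{CDV}, \cite{Wul}). The division property for polycyclic metabelian groups follows (see \ref{metab}).

In the last chapter we deduce the noetherian property by the successive approximations of Fulton and Caro (see \ref{oc} and \ref{main}). In all the above cases, the weak completion is flat over $\cV[G]$, the $\pi$-adic completion is faithfully flat over it, and its global dimension is the Hirsch length plus one when $G$ is torsion-free. Among finitely generated metabelian groups, $\cV[G]^\dag$ is noetherian exactly for the polycyclic ones (see \ref{iff}).

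\subsection*{Notation}

Throughout, $R$ is a left noetherian ring. By Hall's theorem, $R[G]$ is left noetherian for every virtually polycyclic group $G$. We refer to \cite{Seg} for the basic facts on such groups. In particular, their subgroups are virtually polycyclic, and they have torsion-free subgroups of finite index.

Modules are left modules and vectors are rows. For a $q\times r$ matrix $D$ over $R[G]$, we put $\im D:=R[G]^qD$. A \emph{preimage} of $f\in\im D$ is a vector $a$ with $aD=f$. The support of a vector or of a matrix is the union of the supports of its entries. For a function $\varphi\colon G\to\R$, we put $\varphi(f):=\max_{g\in\supp f}\varphi(g)$, and $\varphi(0):=-\infty$.

Every finitely generated group $H$ carries a finite symmetric generating set, with word length $|\cdot|_H$. We write $|\cdot|$ for $|\cdot|_G$. For compactly generated Lie groups we use compact generating sets. The word length of a cocompact lattice is equivalent to the restriction of that of the ambient group. The letter $C$ denotes a constant which may change from one line to the next.

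\section{Division in group rings}

\subsection{Gauges and the division property}

Let $G$ be a virtually polycyclic group.

\begin{dfn}
A \emph{length function} is a map $\ell\colon G\to\R_+$ with finite balls such that $\ell(1)=0$, $\ell(g)\geq1$ for $g\neq1$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$. Two length functions are \emph{equivalent} if each is bounded by a multiple of the other.

An \emph{$\ell$-gauge} is a map $\varphi\colon G\to\R_+$ for which there is $C$ such that, for all $g,u\in G$,
$$\ell(g)\leq C\varphi(g)+C,\qquad \varphi(gu)\leq\varphi(g)+C\ell(u).$$
The second inequality implies $\varphi(g)\leq\varphi(1)+C\ell(g)$.
\end{dfn}

\begin{dfn}\label{div}
Let $D$ be a matrix over $R[G]$. A function $\varphi\colon G\to\R_+$ has \emph{loss at most $\varepsilon$ for $D$} if every $f\in\im D$ has a preimage $a$ with $\varphi(a)\leq\varphi(f)+\varepsilon$.

The pair $(G,\ell)$ has the \emph{division property} if, for every $R$ and every $D$, some $\ell$-gauge has bounded loss for $D$. This depends only on the equivalence class of $\ell$. It implies that every nonzero $f\in\im D$ has a preimage $a$ with
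\begin{equation}\label{linear}
\ell(a)\leq C\ell(f)+C,
\end{equation}
where $C$ does not depend on $f$.
\end{dfn}

\begin{empt}[Restriction to cosets]\label{coset}
Suppose that the entries of $D$ lie in $R[H]$, for a subgroup $H$. Multiplication by $D$ then commutes with restriction to each coset $gH$. We say that $\varphi$ has loss at most $\varepsilon$ \emph{on $gH$} if the condition of \ref{div} holds for the vectors $f$ supported in $gH$. The preimage can then be taken with support in $gH$. This amounts to saying that the function $y\mapsto\varphi(gy)$ on $H$ has loss at most $\varepsilon$. If it holds on every coset, it holds on $G$.
\end{empt}

\begin{lem}\label{finite}
Let $\ell$ be a length function on $G$ and $G'$ a subgroup of finite index. If $(G',\ell|_{G'})$ has the division property, so has $(G,\ell)$.
\end{lem}

\begin{proof}
Write $G=\bigsqcup_\tau G'\tau$. The elements $\tau$ form a basis of the left $R[G']$-module $R[G]$. In this basis, right multiplication by a matrix $D$ is given by a matrix $D'$ over $R[G']$. Let $\varphi'$ be a gauge on $G'$ with bounded loss for $D'$, and put $\varphi(g'\tau):=\varphi'(g')$. Then $\varphi$ has the same loss for $D$. If $u\neq1$ and $\tau u=u'\tau'$ with $u'\in G'$, then $\ell(u')\leq\ell(u)+\ell(\tau)+\ell(\tau')\leq C\ell(u)$. Hence $\varphi$ is an $\ell$-gauge.
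\end{proof}

\begin{rem}\label{gr-not}
If the graded ring $\gr R[G]$ of the filtration by word length is noetherian, the word length itself has bounded loss (compare \cite[\S1]{Ful} and \cite[1.1.1]{Car}). This hypothesis is very restrictive. It fails for groups of exponential growth, because a noetherian connected graded algebra over a field has subexponential growth (see \cite{SZ}).

It also fails for the Heisenberg group with its standard generators $x,y$. Indeed, $\gr k[G]$ has basis $G$, and the product of $g$ and $h$ is $gh$ if $|gh|=|g|+|h|$, and $0$ otherwise. For $j\geq 1$ we have $|yx^jy^{-1}|>j$, since $x^j$ is the only word of length at most $j$ with the same image in the abelianization. So $yx^n$ does not belong to the left ideal generated by the $yx^m$ with $m<n$.
\end{rem}

\subsection{Extensions of an infinite cyclic group}

The reduction below is the one used by Hilbert and Hall. Each step costs at most $2\varepsilon$ in the kernel of $m$ and lowers $|m|$ by at least one, so the function $\varphi+2\varepsilon|m|$ does not increase.

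\begin{lem}\label{hall}
Let $H$ be a virtually polycyclic group, $m\colon H\to\Z$ a surjective homomorphism with kernel $H'$, and $D$ a matrix over $R[H]$. There exist a matrix $D'$ over $R[H']$, a finite subset $F\subset H$ and a constant $c$ with the following property.

Let $\varphi\colon H\to\R_+$, $\varepsilon>0$ and $M\in[0,\infty]$ be such that
\begin{enumerate}[(a)]
\item $\varphi(gu)\leq\varphi(g)+\varepsilon$ whenever $u\in F$ and $|m(g)|\leq M$;
\item $\varphi$ has loss at most $\varepsilon$ for $D'$ on each coset $m^{-1}(j)$ with $|j|\leq M$.
\end{enumerate}
Put $\psi:=\varphi+2\varepsilon|m|$. Then every $f\in\im D$ supported in $\{|m|\leq M\}$ has a preimage $a$ with $\psi(a)\leq\psi(f)+c\varepsilon$.
\end{lem}

\begin{proof}
1) We construct $D'$, $F$ and $c$. Put $I:=\im D\subset R[H]^r$, and choose $x\in H$ with $m(x)=1$.

The restrictions to $H'$ of the elements of $I$ supported in $\{m\leq0\}$ form a submodule $J_+$ of $R[H']^r$. It is finitely generated. Choose a matrix $P_+$ supported in $\{m\leq0\}$, with rows in $I$, whose restriction $D_+$ to $H'$ has rows generating $J_+$. Define $P_-$ and $D_-$ in the same way from $\{m\geq0\}$. Choose an integer $e\geq1$ such that $P_+$ and $P_-$ are supported in $\{|m|\leq e\}$.

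The elements of $I$ supported in $\{|m|\leq e\}$ form an $R[H']$-submodule $I_0$ of $\bigoplus_{|j|\leq e}R[H']^rx^j$. It is generated by the rows of a matrix $P_0=\sum_{|j|\leq e}D_{0,j}x^j$, where the $D_{0,j}$ are matrices over $R[H']$. Let $D_0$ be the matrix obtained by placing the $D_{0,j}$ side by side.

Let $D'$ be the block diagonal matrix with blocks $D_+,D_-,D_0$. Write $P_*=U_*D$ for $*\in\{+,-,0\}$. Let $F$ consist of the $x^j$ with $|j|\leq e$ and of the supports of all the $P_*$ and $U_*$. Put $c:=3+2\max_F|m|$.

2) Let $\varphi$ and $f$ be as in the statement, and put $\lambda:=\psi(f)$. Note that (b) holds for each block of $D'$. Suppose that $n:=\max_{\supp f}m$ is greater than $e$, and let $f'$ be the restriction of $f$ to $m^{-1}(n)$. Then $x^{-n}f'\in J_+$. By (b), we have $f'=bD_+$, where $b$ is supported in $m^{-1}(n)$ and $\psi(b)\leq\lambda+\varepsilon$. We get
$$f-bU_+D=(f-f')-b(P_+-D_+).$$
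A point in the support of $b(P_+-D_+)$ has the form $gu$, with $g\in\supp b$, $u\in F$ and $-e\leq m(u)\leq-1$. Thus $0<m(gu)\leq n-1$, and (a) gives
$$\psi(gu)\leq\psi(g)+\varepsilon-2\varepsilon\leq\lambda .$$
Moreover $\psi(bU_+)\leq\lambda+c\varepsilon$. So we may replace $f$ by $f-bU_+D$. This lowers $n$ and preserves both the bound $\psi(f)\leq\lambda$ and the condition on the support. By repeating this step, and then its analogue for negative values of $m$, we reduce to the case $f\in I_0$.

3) Write $f=\sum_{|j|\leq e}f_jx^j$ with $f_j\in R[H']^r$. By (a), $\varphi(f_j)\leq\lambda+\varepsilon$. By (b), $(f_j)_j=bD_0$, where $b$ is supported in $H'$ and $\varphi(b)\leq\lambda+2\varepsilon$. Then $f=bU_0D$ and $\psi(bU_0)\leq\lambda+c\varepsilon$.
\end{proof}

\section{Nilpotent and polycyclic groups}

\subsection{Induction along a nilpotent quotient}

\begin{ntn}[Mal'cev coordinates]\label{coord}
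Let $G$ be a virtually polycyclic group and $S$ a normal subgroup such that $Q:=G/S$ is torsion-free nilpotent. Let $Q_w$ be the set of elements of $Q$ having a positive power in the $w$th term of the lower central series. The $Q_w$ form a central series with free abelian quotients.

Choose $x_1,\dots,x_h\in G$, with weights $1=w_1\leq\dots\leq w_h$, such that the $x_i$ of weight $w$ give a basis of $Q_w/Q_{w+1}$. Put $w_{h+1}:=w_h$, with the convention $w_{h+1}=1$ if $h=0$. Define integers $m_i(g)$ by
$$g\in x_1^{m_1(g)}\cdots x_h^{m_h(g)}S.$$
The subgroups $G_i:=\langle x_i,\dots,x_h,S\rangle$ are normal, with $G_1=G$ and $G_{h+1}=S$. For $u\in G_i$ we have $m_j(gu)=m_j(g)$ if $j<i$, and $m_i(gu)=m_i(g)+m_i(u)$. In particular $m_i\colon G_i\to\Z$ is a surjective homomorphism with kernel $G_{i+1}$.

For real $\rho\geq1$, put
$$\Box(\rho):=\{g\in G\ ;\ |m_j(g)|\leq\rho^{w_j}\text{ for all }j\}.$$
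We use two classical estimates (see \cite{Bas}, \cite{Gui73}). The first one is
\begin{equation}\label{ballbox}
|gS|_Q\leq C\rho\qquad\text{for }g\in\Box(\rho).
\end{equation}
The second one says that for each $u\in G_i$ there is a constant $C_u$ such that, for all $j$ and $\rho$,
\begin{equation}\label{incr}
|m_j(gu)-m_j(g)|\leq C_u\,\rho^{w_j-w_i}\qquad\text{for }g\in\Box(\rho).
\end{equation}
Indeed, by the Campbell--Hausdorff formula, $m_j(gu)-m_j(g)$ is a polynomial of weighted degree at most $w_j$ in the coordinates of $g$ and $u$. It vanishes for $u=1$, so each of its monomials involves a coordinate of $u$. The nonzero coordinates of $u$ have weight at least $w_i$.
\end{ntn}

\begin{prop}\label{tower}
We keep Notation \ref{coord}. Let $D$ be a matrix over $R[G]$. There exist a matrix $D'$ over $R[S]$ and finite sets $F_i\subset G_i$ $(1\leq i\leq h)$ such that, for every $C_0>0$, there are constants $K_1,\dots,K_h\geq1$ and $C_1$ with the following property.

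Let $\rho\geq1$ and let $\theta\colon G\to\R_+$ satisfy:
\begin{enumerate}[(a)]
\item $\theta(gu)\leq\theta(g)+C_0\rho^{-w_i}$ for all $i$, $u\in F_i$ and $g\in\Box(\rho)$;
\item $\theta$ has loss at most $C_0\rho^{-w_{h+1}}$ for $D'$.
\end{enumerate}
Put $\Phi:=\theta+\sum_{j=1}^hK_j\rho^{-w_j}|m_j|$. Then $\min(1,\Phi)$ has loss at most $C_1/\rho$ for $D$.
\end{prop}

\begin{proof}
1) Put $D_1:=D$. For $i=1,\dots,h$, Lemma \ref{hall} applied to $(G_i,m_i,D_i)$ gives a matrix $D_{i+1}$ over $R[G_{i+1}]$, a finite set $F_i\subset G_i$ and a constant $c_i$. Put $D':=D_{h+1}$.

2) Fix $C_0$ and write $\Phi_i:=\theta+\sum_{j\geq i}K_j\rho^{-w_j}|m_j|$. By descending induction on $i$, we choose $K_i$ and $C_i$, independent of $\rho$ and $\theta$, so that the following holds.
\begin{itemize}
\item[$(*_i)$] The function $\min(1,\Phi_i)$ has loss at most $C_i\rho^{-w_i}$ for $D_i$ on every coset of $G_i$ on which $|m_j|\leq\rho^{w_j}$ for all $j<i$.
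\end{itemize}
Assertion $(*_{h+1})$ follows from (b), and $(*_1)$ is the proposition.

Suppose $(*_{i+1})$. Let $gG_i$ be a coset as in $(*_i)$, with $g$ chosen so that $m_i(g)=0$. For $y\in G_i$ put $\varphi(y):=\min(1,\Phi_{i+1}(gy))$. We check the hypotheses of \ref{hall} with $M:=\rho^{w_i}$.

Hypothesis \ref{hall}(b) holds with the constant $C_{i+1}\rho^{-w_{i+1}}\leq C_{i+1}\rho^{-w_i}$. For \ref{hall}(a), let $u\in F_i$ and $|m_i(y)|\leq M$. If $\varphi(y)=1$, then $\varphi(yu)\leq\varphi(y)$. If $\varphi(y)<1$, then $|m_j(gy)|\leq\rho^{w_j}$ for $j>i$, because $K_j\geq1$. Hence $gy\in\Box(\rho)$, and (a) and \eqref{incr} give
$$\varphi(yu)\leq\varphi(y)+C'\rho^{-w_i},\qquad\text{where } C':=C_0+\max_{u\in F_i}C_u\sum_{j>i}K_j.$$
So both hypotheses hold with $\varepsilon:=K_i\rho^{-w_i}/2$, where $K_i:=2\max(1,C',C_{i+1})$.

3) Let $f\in\im D_i$ be supported in $gG_i$. If $\Phi_i(f)\geq1$, any preimage satisfies the required inequality. Otherwise $f$ is supported in $\{|m_i|\leq M\}$. The function $\psi$ of \ref{hall} satisfies
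$$\min(1,\Phi_i(gy))\leq\psi(y)\leq\Phi_i(gy).$$
Applying \ref{hall} to $g^{-1}f$, we get $(*_i)$ with $C_i:=c_iK_i/2$.
\end{proof}

The next lemma assembles the functions obtained at the various scales $\rho$.

\begin{lem}\label{homog}
Let $(\Phi_\rho)_{\rho\geq1}$ be functions $G\to\R_+$ such that $\rho\mapsto\rho\,\Phi_\rho(g)$ is continuous and non-increasing for every $g$. Put $\varphi(g):=\min\{\rho\geq1\ ;\ \Phi_\rho(g)\leq1/2\}$.
\begin{enumerate}[(a)]
\item We have $\varphi(g)\leq\rho$ if and only if $\Phi_\rho(g)\leq1/2$.
\item If $t\geq0$ and $\Phi_\rho(g)\leq1/2+t/\rho$, then $\varphi(g)\leq\rho+2t$.
\item If $\min(1,\Phi_\rho)$ has loss at most $C_1/\rho$ for $D$, for every $\rho$, then $\varphi$ has loss at most $4C_1$ for $D$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\rho\mapsto\Phi_\rho(g)$ is continuous, non-increasing and tends to $0$. So $\varphi$ is well defined and (a) holds. Part (b) follows from $(\rho+2t)\Phi_{\rho+2t}(g)\leq\rho\,\Phi_\rho(g)\leq(\rho+2t)/2$.

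For (c), let $f\in\im D$ be nonzero and put $\rho:=\varphi(f)+2C_1$. Then $\Phi_\rho(f)\leq1/2$ and $1/2+C_1/\rho<1$. So $f$ has a preimage $a$ with $\Phi_\rho(a)\leq1/2+C_1/\rho$, and (b) applies.
\end{proof}

\subsection{The nilpotent case}

\begin{thm}\label{nilp}
A finitely generated virtually nilpotent group has the division property for its word length.
\end{thm}

\begin{proof}
By \ref{finite} we may suppose that $G$ is torsion-free nilpotent. Given $D$, apply \ref{tower} with $S=1$ and $\theta=0$. The functions $\Phi_\rho:=\sum_jK_j\rho^{-w_j}|m_j|$ satisfy the hypotheses of \ref{homog}, so the resulting function $\varphi$ has bounded loss for $D$.

Let $g\in G$ and $\rho:=\varphi(g)$. Then $g\in\Box(\rho)$, so $|g|\leq C\varphi(g)$ by \eqref{ballbox}. For a generator $u$, the estimate \eqref{incr} with $i=1$ gives $\Phi_\rho(gu)\leq1/2+C/\rho$. Hence $\varphi(gu)\leq\varphi(g)+2C$, and $\varphi$ is a gauge.
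\end{proof}

\subsection{The polycyclic case}

\begin{ntn}\label{ellS}
Let $G$ be a virtually polycyclic group, and $S$ a nilpotent normal subgroup such that $G/S$ is virtually nilpotent. Such a subgroup always exists: the Fitting subgroup of $G$ is nilpotent and, by Mal'cev's theorem, the quotient by it is virtually abelian.

Give the cost $1$ to each generator of $G$, and the cost $1+\log(1+|y|_S)$ to each $y\in S$. Let $\ell_S(g)$ be the least total cost of a factorization of $g$ into such elements. Clearly $\ell_S(g)\leq|g|$.
\end{ntn}

\begin{lem}\label{ellS-ball}
With Notation \ref{ellS}, the following properties hold.
\begin{enumerate}[(a)]
\item If $\ell_S(g)\leq n$, then $g=g'y$ with $|g'|\leq n$, $y\in S$ and $|y|_S\leq e^{Cn}$. In particular $\ell_S$ is a length function.
\item If $G'$ has finite index in $G$ and $S':=S\cap G'$, then $\ell_S|_{G'}$ is equivalent to the length function $\ell_{S'}$ of $G'$.
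\end{enumerate}
\end{lem}

\begin{proof}
Conjugation by a generator of $G$ multiplies $|\cdot|_S$ by at most a constant. In a factorization of cost at most $n$, there are at most $n$ generators, and the lengths of the factors from $S$ add up to at most $e^n$. We get (a) by moving the latter factors to the right.

Comparing costs gives $\ell_S\leq C\ell_{S'}$ on $G'$. Conversely, let $g\in G'$ with $n:=\ell_S(g)\geq1$, and write $g=g'y$ as in (a). Write $y=\tau y'$, with $y'\in S'$ and $\tau$ in a fixed finite subset of $S$. Then $g'\tau\in G'$, $|g'\tau|_{G'}\leq Cn$ and $|y'|_{S'}\leq e^{Cn}$. Hence $\ell_{S'}(g)\leq Cn$.
\end{proof}

\begin{thm}\label{polyc}
With Notation \ref{ellS}, the pair $(G,\ell_S)$ has the division property.
\end{thm}

\begin{proof}
1) \emph{Reductions.} The subgroup $S$ lies in the Fitting subgroup. By \ref{finite} and \ref{ellS-ball}(b), we may therefore suppose that $G/S$ is torsion-free nilpotent, and that $S$ lies in a nilpotent normal subgroup $N$ with $G/N$ free abelian. We use Notation \ref{coord}. Since $G/N$ is a torsion-free abelian quotient of $Q$, we have $G_i\subset N$ whenever $w_i\geq2$.

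We shall need the estimate
\begin{equation}\label{expdist}
|y|_N\leq e^{C|y|}\qquad\text{for }y\in N.
\end{equation}
To see it, take as generators of $G$ those of $N$ together with lifts of a basis of $G/N$. In a word of length $n$ representing $y$, move the letters from $N$ to the right. Then sort the other letters by at most $n^2$ transpositions, each time moving to the right the commutator created. The sorted letters cancel, and each element moved has been conjugated at most $n$ times.

For $g\in G$, write $g=\tau(g)\nu(g)$, where $\tau(g)$ is a fixed shortest representative of $gN$ and $\nu(g)\in N$. By \eqref{ballbox}, $|\tau(g)|\leq C\rho$ for $g\in\Box(\rho)$. For $u\in G$ we have
$$\nu(gu)=\kappa(g,u)\cdot u^{-1}\nu(g)u,\qquad\text{where }\kappa(g,u):=\tau(gu)^{-1}\tau(g)u\in N.$$
Since $|\kappa(g,u)|\leq2|\tau(g)|+2|u|$, the estimate \eqref{expdist} provides $\alpha\geq1$ and constants $C'_u$ such that
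\begin{equation}\label{kappa}
|\kappa(g,u)|_N\leq C'_u\,e^{\alpha\rho}\qquad\text{for }g\in\Box(\rho).
\end{equation}

2) \emph{The function $\theta_\rho$.} Let $D$ be a matrix over $R[G]$, and let $D'$ and $F_i$ be given by \ref{tower}. By \ref{nilp}, there is a $|\cdot|_N$-gauge $\psi$ on $N$ with bounded loss for $D'$. Put
$$\theta_\rho(g):=\frac1\rho\log\big(1+e^{-\alpha\rho}\psi(\nu(g))\big).$$

i) The function $t\mapsto\rho^{-1}\log(1+e^{-\alpha\rho}t)$ is increasing on $\R_+$, with slope at most $e^{-\rho}$. So $\theta_\rho$ has loss at most $Ce^{-\rho}$ for $D'$ on each coset of $N$, hence on $G$.

ii) For $u\in N$ we have $\nu(gu)=\nu(g)u$. Therefore
\begin{equation}\label{thetaN}
\theta_\rho(gu)-\theta_\rho(g)\leq\frac1\rho\log\big(1+Ce^{-\alpha\rho}|u|_N\big).
\end{equation}
For fixed $u\in N$, this is $O(e^{-\rho})$.

iii) Fix $u\in G$ and let $g\in\Box(\rho)$. By \eqref{kappa}, and since $\psi$ is a gauge, we have $\psi(\nu(gu))\leq C\big(e^{\alpha\rho}+\psi(\nu(g))\big)$, with $C$ depending on $u$ only. Hence $\theta_\rho(gu)-\theta_\rho(g)\leq\rho^{-1}\log(1+C)$.

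Thus the hypotheses of \ref{tower} hold with a constant $C_0$ independent of $\rho$. For (a) we use iii) when $w_i=1$ and ii) when $w_i\geq2$, and for (b) we use i). Put
$$\Phi_\rho:=\theta_\rho+\sum_jK_j\rho^{-w_j}|m_j|.$$
The function $\rho\,\Phi_\rho(g)$ is continuous and non-increasing in $\rho$. Lemma \ref{homog} then gives a function $\varphi$ with bounded loss for $D$.

3) \emph{The function $\varphi$ is an $\ell_S$-gauge.} Let $g\in G$ and $\rho:=\varphi(g)$. Then $g\in\Box(\rho)$ and $\theta_\rho(g)\leq1/2$.

If $u$ is a generator of $G$, then iii) and \eqref{incr} give $\Phi_\rho(gu)\leq1/2+C/\rho$. If $u\in S$, then $m_j(gu)=m_j(g)$ for all $j$, and \eqref{thetaN} gives $\Phi_\rho(gu)\leq1/2+C(1+\log(1+|u|_S))/\rho$. In both cases, by \ref{homog}(b), $\varphi(gu)-\varphi(g)$ is at most a constant times the cost of $u$. Hence $\varphi(gu)\leq\varphi(g)+C\ell_S(u)$ for all $u\in G$.

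By \eqref{ballbox}, we can write $g=g'y$ with $|g'|\leq C\rho$ and $y\in S$. We have $y=(g'^{-1}\tau(g))\,\nu(g)$. The first factor lies in $N$ and has length $O(\rho)$ in $G$. The second satisfies $\psi(\nu(g))\leq e^{(\alpha+1)\rho}$. With \eqref{expdist}, this gives $|y|_N\leq e^{C\rho}$. In a finitely generated nilpotent group, the word length of a subgroup is bounded by a polynomial in the ambient word length (see \cite{Osi01}). So $|y|_S\leq e^{C\rho}$, and $\ell_S(g)\leq C\varphi(g)$.
\end{proof}

Recall that a simply connected solvable Lie group is \emph{exponential} if no operator $\mathrm{ad}(X)$ has a nonzero purely imaginary eigenvalue.

\begin{coro}\label{lattice}
The group $G$ has the division property for its word length in each of the following cases.
\begin{enumerate}[(a)]
\item It is virtually polycyclic and has a subgroup $S$ as in \ref{ellS} such that $|y|\leq C\log(2+|y|_S)$ for all $y\in S$.
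\item It is a lattice in an exponential solvable Lie group.
\end{enumerate}
\end{coro}

\begin{proof}
In case (a), $\ell_S$ is equivalent to the word length, and we apply \ref{polyc}.

In case (b), let $\mathbf G$ be the Lie group. Then $G$ is polycyclic and cocompact (see \cite[Chapter III]{Rag}). By a theorem of Guivarc'h and Osin, $\mathbf G$ has a closed connected nilpotent normal subgroup $\mathbf E$, its exponential radical, such that $\mathbf G/\mathbf E$ has polynomial growth and $|y|_{\mathbf G}\leq C\log(2+|y|_{\mathbf E})$ for $y\in\mathbf E$ (see \cite{Gui80}, \cite{Osi02}, or \cite[\S6]{Cor}). In a connected Lie group of polynomial growth, all the eigenvalues of the $\mathrm{ad}(X)$ are purely imaginary (see \cite{Gui73}). In $\mathbf G/\mathbf E$ they therefore vanish, so this group is nilpotent. Put $S:=G\cap\mathbf E$. Since $|y|_{\mathbf E}\leq C|y|_S$ for $y\in S$, we are in case (a).
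\end{proof}

\subsection{Application: the word problem}

Membership in submodules over polycyclic group rings is decidable, by the work of Baumslag, Cannonito and Miller (see \cite{BCM}). Theorem \ref{polyc} gives a complexity bound for a fixed submodule.

\begin{coro}\label{word}
Let $\Gamma$ be a finitely generated group having an abelian normal subgroup with virtually polycyclic quotient $G$. One can decide in time $2^{O(n)}$ whether a word of length $n$ is trivial in $\Gamma$.
\end{coro}

\begin{proof}
Write $\Gamma=L/N_1$ and $G=L/N_0$, where $L$ is free of rank $r$ and $[N_0,N_0]\subset N_1\subset N_0$. The Fox derivatives induce the Magnus embedding of $G$-modules $\partial\colon N_0/[N_0,N_0]\to\Z[G]^r$. The image of $N_1$ is a submodule, so it equals $\im D$ for some matrix $D$. A word $w$ of length $n$ is trivial in $\Gamma$ if and only if it is trivial in $G$ and $\partial w\in\im D$.

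The vector $\partial w$ is supported in the ball of radius $n$, and its coefficients are at most $n$ in absolute value. Choose $S$ as in \ref{ellS}. By \ref{polyc}, \eqref{linear} and \ref{ellS-ball}(a), if $\partial w$ has a preimage, it has one supported in
$$\{g'y\ ;\ |g'|\leq Cn,\ y\in S,\ |y|_S\leq e^{Cn}\}.$$
Since $S$ has polynomial growth, this set has $2^{O(n)}$ elements. It can be listed in time $2^{O(n)}$ by computing in a faithful representation of $G$ over $\Z$, which exists by the Auslander--Swan theorem (see \cite{Seg}). We are left with a linear system over $\Z$ of size $2^{O(n)}$. Such systems can be solved in time polynomial in their size (see \cite{KB}).
\end{proof}

\section{Metabelian groups}

Consider $G=\Z^4\rtimes\Z$, where the generator of $\Z$ acts with characteristic polynomial $X^4-X^3-X^2-X+1$. It acts on a real plane by a rotation of infinite order, and the word length on $\Z^4$ dominates a multiple of the norm of the projection to this plane. So \ref{lattice}(a) does not apply. To treat such groups, we need to divide over $R[\Z^d]$ inside convex sets of arbitrary shape.

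\subsection{Division inside Newton polytopes}

We write $\Z^d$ additively, and $X^y$ for the element of $R[\Z^d]$ attached to $y\in\Z^d$. The space $\R^d$ and its dual carry their Euclidean norms. For a linear form $\xi$ and a nonzero vector $f$ over $R[\Z^d]$, recall that $\xi(f)=\max_{\supp f}\xi$. Thus $\xi\mapsto\xi(f)$ is the support function of the Newton polytope $\conv(\supp f)$.

The first lemma is a version of the finiteness of the Gr\"obner fan (see \cite{MoR}). We prove it by compactness of the space of orders, as in \cite{Sik}.

\begin{lem}\label{fan}
Let $D$ be a matrix over $R[\Z^d]$. There exist finite sets $T_1,\dots,T_n\subset\Z^d$ and a constant $C$ such that:
\begin{enumerate}[(a)]
\item every linear form on $\R^d$ is non-negative on some $T_j$;
\item for each $j$, every $f\in\im D$ has a preimage $a$ such that $\xi(a)\leq\xi(f)+C\|\xi\|$ for all $\xi$ which are non-negative on $T_j$.
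\end{enumerate}
\end{lem}

\begin{proof}
1) Let $\prec$ be a total group order on $\Z^d$. Change the signs of the standard basis vectors so that they become positive, and let $\Lambda$ be the monoid that they generate. It is well ordered by $\prec$. Put $I:=\im D\cap R[\Lambda]^r$. The leading term of a nonzero element of $I$ has the form $cX^y$ with $c\in R^r$. By Hilbert's basis theorem, the $R[\Lambda]$-module generated by these terms is generated by the leading terms $c_iX^{y_i}$ of finitely many $p_i\in I$. Put
$$T_\prec:=\bigcup_i\{y_i-y\ ;\ y\in\supp p_i,\ y\neq y_i\}.$$
This is a finite set of positive elements.

Let $f\in\im D$. After multiplying by a monomial, we may suppose $f\in I$. Its leading term $cX^y$ is cancelled by subtracting a sum $\sum b_iX^{y-y_i}p_i$, with $b_i\in R$, taken over the $i$ such that $y-y_i\in\Lambda$. The new points of the support lie in $y-T_\prec$. Since $\Lambda$ is well ordered, this process stops. It yields $f=\sum a_ip_i$, where each point of $y_i+\supp a_i$ is obtained from a point of $\supp f$ by subtracting elements of $T_\prec$. Replacing each $p_i$ by a fixed preimage, we get property (b) for $T_\prec$.

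2) The total group orders form a closed subset of $\{0,1\}^{\Z^d}$. The orders for which $T_\prec$ consists of positive elements form an open neighbourhood of $\prec$. By compactness, there are finitely many sets $T_j$ of the form $T_\prec$ such that every order is positive on one of them. For every linear form $\xi$, there is an order in which $y\succ0$ implies $\xi(y)\geq0$: compare the values of $\xi$ first, and break ties lexicographically. This gives (a).
\end{proof}

We now glue the preimages attached to the different cones. The convexity argument in step 2) is the one behind Demazure's vanishing theorem for toric varieties (see \cite{Dem}).

\begin{thm}\label{newton}
Let $D$ be a matrix over $R[\Z^d]$. There is a constant $C$ such that every nonzero $f\in\im D$ has a preimage supported within distance $C$ of $\conv(\supp f)$.
\end{thm}

\begin{proof}
Say that a convex polyhedral cone $\sigma$ of linear forms is \emph{good for $D$} if there is $C$ such that every $f\in\im D$ has a preimage $a$ with $\xi(a)\leq\xi(f)+C\|\xi\|$ for all $\xi\in\sigma$. The theorem says that the whole dual space is good. We prove that every cone is good for every matrix, by induction on $\dim\sigma$. For a fixed matrix $D$, with sets $T_j$ as in \ref{fan}, we make a second induction on the number of $t\in\bigcup_jT_j$ such that $\xi\mapsto\xi(t)$ takes both signs on $\sigma$.

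1) Suppose that there is no such $t$. Let $\xi_0$ be in the relative interior of $\sigma$, and choose $j$ such that $\xi_0$ is non-negative on $T_j$. A linear function which does not change sign on $\sigma$ and is non-negative at $\xi_0$ is non-negative on $\sigma$. So $\sigma$ is good by \ref{fan}(b).

2) Otherwise, choose such a $t$. Put $\sigma_\pm:=\{\xi\in\sigma\ ;\ \pm\xi(t)\geq0\}$ and $\sigma_0:=\sigma_+\cap\sigma_-$. By the second induction, $\sigma_+$ and $\sigma_-$ are good for $D$. Let $D'$ be a matrix whose rows generate $\{a\ ;\ aD=0\}$. Since $\dim\sigma_0<\dim\sigma$, the cone $\sigma_0$ is good for $D'$.

Let $f\in\im D$ be nonzero. For $c\geq0$ and $*\in\{+,-,0\}$, put
$$Y_*(c):=\{y\in\Z^d\ ;\ \xi(y)\leq\xi(f)+c\|\xi\|\text{ for all }\xi\in\sigma_*\}.$$
We claim that
\begin{equation}\label{union}
Y_0(c)=Y_+(c)\cup Y_-(c).
\end{equation}
The inclusion $\supset$ is clear. If $y$ lies in neither $Y_+(c)$ nor $Y_-(c)$, the concave function $\xi\mapsto\xi(y)-\xi(f)-c\|\xi\|$ is positive at a point of $\sigma_+$ and at a point of $\sigma_-$. It is then positive on the segment joining them, which meets $\sigma_0$. So $y\notin Y_0(c)$.

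3) In this step the constants $c_1,c_2,c_3$ do not depend on $f$. Choose preimages $a_\pm$ of $f$ supported in $Y_\pm(c_1)$. The difference $a_+-a_-$ lies in $\im D'$ and is supported in $Y_0(c_1)$. So $a_+-a_-=bD'$, with $b$ supported in $Y_0(c_2)$. By \eqref{union}, we can write $b=b_+-b_-$ with $b_\pm$ supported in $Y_\pm(c_2)$. Then
$$a:=a_+-b_+D'=a_--b_-D'$$
is a preimage of $f$ supported in $Y_+(c_3)\cap Y_-(c_3)$. Hence $\sigma$ is good.
\end{proof}

\subsection{The division property}

\begin{ntn}\label{met-ntn}
Let $G$ be a group with a normal subgroup $A\simeq\Z^d$ such that $G/A\simeq\Z^h$. Put $A_\R:=A\otimes\R$. We suppose that every nontrivial eigencharacter of $G/A$ on $A\otimes\mathbb C$ has infinite order. Let $B(n)$ be the ball of radius $n$ in $G$.

Every virtually polycyclic, virtually metabelian group has a subgroup of finite index of this form. Indeed, take a torsion-free metabelian subgroup of finite index, and let $A$ be its derived group. Then pass to a free abelian subgroup of finite index of the quotient on which all the eigencharacters of finite order are trivial.
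\end{ntn}

\begin{lem}\label{hull}
With Notation \ref{met-ntn}, there is $C$ such that $A\cap\conv(A\cap B(n))\subset B(Cn)$ for all $n$.
\end{lem}

\begin{proof}
1) Let $\widetilde G$ be the extension of $G/A$ by $A_\R$ obtained by pushing out along $A\to A_\R$. It is a Lie group in which $G$ is a cocompact lattice. By Carath\'eodory's theorem, a point of $\conv(A\cap B(n))$ is a convex combination of $d+1$ points of $A\cap B(n)$. So it suffices to prove
\begin{equation}\label{star}
|ty|_{\widetilde G}\leq C|y|_{\widetilde G}+C\qquad\text{for }y\in A_\R,\ t\in[0,1].
\end{equation}

2) Write $A_\R=A_u\oplus A_s$, where $A_u$ is the largest subspace on which $G/A$ acts unipotently and $A_s$ is its invariant complement. Both subspaces are rational. The eigencharacters occurring in $A_s$ have kernels of infinite index, and $\Z^h$ is not a finite union of such subgroups. So there is $\gamma\in G$ such that $1-\gamma$ is invertible on $A_s$.

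Let $L\subset\widetilde G$ be the inverse image of the centralizer of $\gamma$ in $\widetilde G/A_u$. Then $L\cap A_\R=A_u$. For $g\in\widetilde G$ we have $g\gamma g^{-1}=y\gamma$ with $y\in A_\R$. Replacing $g$ by $zg$, with $z\in A_s$, changes $y$ into $y+(1-\gamma)z$. For a suitable $z$ this lies in $A_u$, so that $zg\in L$. Hence $\widetilde G=A_s\rtimes L$.

3) Generate $\widetilde G$ by the union of a ball of $A_s$ centred at $0$ and a compact generating set of $L$. For $t\in[0,1]$, the endomorphism $(z,l)\mapsto(tz,l)$ maps this set into itself, so it does not increase lengths. Let $y=y_u+y_s\in A_\R$. The case $t=0$ gives $|y_u|_L\leq|y|_{\widetilde G}$. It follows that $|ty_s|_{\widetilde G}\leq|y_s|_{\widetilde G}\leq2|y|_{\widetilde G}$.

It remains to bound $|ty_u|_L$. The group $G/(A\cap A_s)$ is torsion-free nilpotent. In its real Mal'cev completion, it generates together with $A_u$ a closed cocompact subgroup isomorphic to $\widetilde G/A_s\simeq L$. In a simply connected nilpotent Lie group, $1+|\exp Z|$ is equivalent to $1+\max_w\|Z_w\|^{1/w}$, where the $Z_w$ are the components of $Z$ in a linear splitting of the lower central series (see \cite{Gui73}). Hence $|ty_u|_L\leq C|y_u|_L+C$, which proves \eqref{star}.
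\end{proof}

\begin{thm}\label{metab}
A virtually polycyclic, virtually metabelian group has the division property for its word length.
\end{thm}

\begin{proof}
By \ref{finite}, we may use Notation \ref{met-ntn}.

1) The bijection $y\mapsto gy$ identifies a coset $gA$ with the lattice $A\subset A_\R$, up to translation. So convex hulls of subsets of $gA$ make sense. Put
$$\varphi_0(g):=\min\{n\in\N\ ;\ g\in\conv(gA\cap B(n))\}.$$
Right multiplication by $u\in G$ is an affine bijection $gA\to guA$, and it maps $B(n)$ into $B(n+|u|)$. Hence $\varphi_0(gu)\leq\varphi_0(g)+|u|$. If $\varphi_0(g)=n$, choose $g_0\in gA\cap B(n)$. Then $g_0^{-1}g\in\conv(A\cap B(2n))$, so $|g|\leq Cn$ by \ref{hull}. Thus $\varphi_0$ is a gauge.

2) The gauge $\varphi_0$ has bounded loss for every matrix over $R[A]$. Indeed, let $C$ be the constant of \ref{newton} for this matrix. Choose an integer $n_0$ such that $\conv(A\cap B(n_0))$ contains the Euclidean ball of radius $C$. Let $f$ be a nonzero element of the image, supported in $gA$, and put $n:=\varphi_0(f)$. By \ref{newton}, $f$ has a preimage supported in
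$$\conv(gA\cap B(n))+\conv(A\cap B(n_0))\subset\conv(gA\cap B(n+n_0)).$$
We conclude by \ref{coset}.

3) Let $m_1,\dots,m_h\colon G\to\Z$ be the coordinates of $G/A$, and put $G_i:=\bigcap_{j<i}\ker m_j$. Let $D_1$ be a matrix over $R[G]$. Lemma \ref{hall} applied to $(G_i,m_i,D_i)$ gives successively matrices $D_{i+1}$ over $R[G_{i+1}]$ and finite sets $F_i$. By step 2), the gauge $\varphi_{h+1}:=\varphi_0$ has bounded loss for $D_{h+1}$.

Suppose that $\varphi_{i+1}$ is a gauge with bounded loss for $D_{i+1}$. Choose $\varepsilon>0$ bounding this loss and all the differences $\varphi_{i+1}(gu)-\varphi_{i+1}(g)$ with $u\in F_i$. Since $m_i$ is a homomorphism, $\varphi_i:=\varphi_{i+1}+2\varepsilon|m_i|$ is a gauge. Apply \ref{hall} with $M=\infty$ on each coset $gG_i$, with $g$ chosen so that $m_i(g)=0$. We find that $\varphi_i$ has bounded loss for $D_i$. The case $i=1$ is the theorem.
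\end{proof}

\section{Weak completions}

In this chapter, $G$ is a virtually polycyclic group and $\ell$ is a length function on $G$, unless stated otherwise.

\subsection{Overconvergent power series over a group ring}

\begin{ntn}
Let $R[G][[T]]^{\mathrm{oc}}_\ell$ be the set of series $\sum_{n\geq0}f_nT^n$, with $f_n\in R[G]$, such that $\ell(f_n)\leq c(n+1)$ for some $c$ and all $n$. It is a subring of $R[G][[T]]$. This is the ring of overconvergent power series of \cite[1.1.1]{Car}, for the filtration defined by $\ell$. The two proofs below follow those of Fulton and Caro, with a gauge in place of the degree.
\end{ntn}

\begin{lem}\label{approx}
Suppose that $(G,\ell)$ has the division property, and put $E:=R[G][[T]]^{\mathrm{oc}}_\ell$. Let $I$ be a left ideal of $E$, and $P=\sum_jP_jT^j$ a column of $q$ elements of $I$. Suppose that the first nonzero coefficient of every nonzero element of $I$ lies in $\im P_0$. Then $I=E^qP$.
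\end{lem}

\begin{proof}
Let $\varphi$ be an $\ell$-gauge with bounded loss for $P_0$, and let $f=\sum f_nT^n\in I$. Choose $c>0$ so large that:
\begin{enumerate}[(i)]
\item $\varphi$ has loss at most $c$ for $P_0$;
\item $\varphi(f_n)\leq c(n+1)$ for all $n$;
\item $\varphi(gu)\leq\varphi(g)+cj$ for all $g\in G$, $j\geq1$ and $u\in\supp P_j$.
\end{enumerate}
We construct by induction vectors $a_n\in R[G]^q$ such that
$$a_nP_0=f_n-\sum_{i<n}a_iP_{n-i}\qquad\text{and}\qquad\varphi(a_n)\leq2c(n+1).$$
Let $f'_n$ be the right-hand side of the first relation. The element $f-(\sum_{i<n}a_iT^i)P$ of $I$ has no term of degree less than $n$, and its coefficient of degree $n$ is $f'_n$. So $f'_n\in\im P_0$. For $i<n$ we have
$$\varphi(a_iP_{n-i})\leq2c(i+1)+c(n-i)\leq c(2n+1).$$
Hence $\varphi(f'_n)\leq c(2n+1)$, and (i) provides $a_n$. Since $\ell\leq C\varphi+C$, the series $a:=\sum a_nT^n$ lies in $E^q$. It satisfies $aP=f$.
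\end{proof}

\begin{thm}\label{oc}
If $(G,\ell)$ has the division property, then $R[G][[T]]^{\mathrm{oc}}_\ell$ is left noetherian, and $T$ lies in its Jacobson radical.
\end{thm}

\begin{proof}
Call this ring $E$. We have $E\cap T^nR[G][[T]]=T^nE$, so $E/T^nE=R[G][T]/(T^n)$ is left noetherian.

Let $I$ be a left ideal of $E$. The coefficients of $T^n$ in the elements of $I\cap T^nE$ form a left ideal $M_n$ of $R[G]$. The sequence $(M_n)$ increases, so it is constant from some index $n_0$ on. Put $I':=\{f\in E\ ;\ T^{n_0}f\in I\}$. The first nonzero coefficient of a nonzero element of $I'$ lies in $M_{n_0}$, and $M_{n_0}$ is generated by the constant terms of finitely many elements of $I'$. By \ref{approx}, these elements generate $I'$. So $I\cap T^{n_0}E=T^{n_0}I'$ is finitely generated. The quotient $I/(I\cap T^{n_0}E)$ embeds in $E/T^{n_0}E$, so it is finitely generated too. Hence so is $I$.

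Let $f\in E$ satisfy $\ell(f_n)\leq c(n+1)$. The coefficient of $T^n$ in $\sum_jT^jf^j$ is a sum of products $f_{n_1}\cdots f_{n_j}$ with $\sum_i(n_i+1)=n$. Each product has length at most $cn$. So $1-Tf$ is invertible in $E$.
\end{proof}

\subsection{Noetherianity, flatness, regularity}

\begin{ntn}
Let $\widehat{\cV[G]}$ be the $\pi$-adic completion of $\cV[G]$. Let $\cV[G]^\dag_\ell$ be the set of its elements $\sum a_gg$ such that $v(a_g)\geq\ell(g)/c-1$ for some $c>0$ and all $g$. For the word length, this is $\cV[G]^\dag$. With Notation \ref{ellS}, we have $\cV[G]^\dag\subset\cV[G]^\dag_{\ell_S}$.

The set $\cV[G]^\dag_\ell$ is the image of the ring homomorphism
$$\cV[G][[T]]^{\mathrm{oc}}_\ell\longrightarrow\widehat{\cV[G]},\qquad T\mapsto\pi.$$
Indeed, if $\ell(f_n)\leq c(n+1)$, then $g$ occurs in $f_n$ only for $n\geq\ell(g)/c-1$. Conversely, an element of $\cV[G]^\dag_\ell$ is the image of $\sum_nT^n\sum_{v(a_g)=n}\pi^{-n}a_gg$.
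\end{ntn}

\begin{thm}\label{main}
Suppose that we are in one of the following cases:
\begin{enumerate}[(i)]
\item $G$ is finitely generated and virtually nilpotent, and $\ell$ is the word length;
\item $G$ is virtually a lattice in an exponential solvable Lie group, and $\ell$ is the word length;
\item $G$ is virtually polycyclic and virtually metabelian, and $\ell$ is the word length;
\item $G$ is any virtually polycyclic group, and $\ell=\ell_S$ is as in \ref{ellS}.
\end{enumerate}
Then the following properties hold, on the left and on the right.
\begin{enumerate}[(a)]
\item The ring $\cV[G]^\dag_\ell$ is noetherian, and $\pi$ lies in its Jacobson radical.
\item Every submodule of a finitely generated $\cV[G]^\dag_\ell$-module is $\pi$-adically closed. In particular, a finite linear system over $\cV[G]^\dag_\ell$ which is solvable modulo every power of $\pi$ is solvable in $\cV[G]^\dag_\ell$.
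\item The homomorphism $\cV[G]^\dag_\ell\to\widehat{\cV[G]}$ is faithfully flat, and $\cV[G]\to\cV[G]^\dag_\ell$ is flat.
\item If $G$ is torsion-free, of Hirsch length $h(G)$, then $\cV[G]^\dag_\ell$ has global dimension $h(G)+1$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $E:=\cV[G]^\dag_\ell$. The map $g\mapsto g^{-1}$ induces an anti-automorphism of each ring in the statement, so it suffices to treat one side. The division property holds by \ref{nilp}, by \ref{lattice} and \ref{finite}, by \ref{metab}, and by \ref{polyc} respectively. So (a) follows from \ref{oc}.

The other assertions are deduced from (a) in the usual way (compare \cite[1.1.1]{Car}). For a central element of a noetherian ring, the Artin--Rees lemma holds and the adic completion is flat (see \cite[3.2.3]{Ber}). If $M$ is a finitely generated $E$-module, the submodule $M':=\bigcap_n\pi^nM$ therefore satisfies $\pi M'=M'$. It vanishes by Nakayama's lemma. Applying this to quotients, we get (b).

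We have $E\cap\pi^n\widehat{\cV[G]}=\pi^nE$, because $v(a_g)+n\geq\ell(g)/c-1$ implies $v(a_g)\geq\ell(g)/(c(n+1))-1$ for $a_g\in\cV$. So $E/\pi^nE=(\cV/\pi^n)[G]$, and the completion of $E$ is $\widehat{\cV[G]}$. It is flat over $E$. Simple $E$-modules are killed by $\pi$, so they are unchanged by this extension of scalars. Hence the flatness is faithful. The ring $\widehat{\cV[G]}$ is also flat over the noetherian ring $\cV[G]$. It follows that $E$ is flat over $\cV[G]$, which proves (c).

If $G$ is torsion-free, $E/\pi E=k[G]$ has global dimension equal to the cohomological dimension of $G$ over $k$, which is $h(G)$. If a regular central element lies in the Jacobson radical of a noetherian ring and the quotient has finite global dimension $n$, then the ring has global dimension $n+1$ (see \cite[7.3.7]{McR}). This gives (d).
\end{proof}

\begin{coro}\label{iff}
Let $G$ be any finitely generated virtually metabelian group. Then $\cV[G]^\dag$ is noetherian if and only if $G$ is virtually polycyclic.
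\end{coro}

\begin{proof}
If $\cV[G]^\dag$ is noetherian, so is its quotient $k[G]$. A strictly increasing chain of subgroups $H$ gives a strictly increasing chain of left ideals $\ker(k[G]\to k[G/H])$. So every subgroup of $G$ is finitely generated. A virtually solvable group with this property is virtually polycyclic. The converse is \ref{main}(iii).
\end{proof}

\begin{rem}\label{open}
We do not know whether $\cV[G]^\dag$ is noetherian for every polycyclic group. For example, let $\lambda$ be a root of $X^4-X^3-X^2-X+1$. Let $G$ be the semidirect product of the Heisenberg group over $\Z[\lambda]$ by the automorphism $(x,y,z)\mapsto(\lambda x,\lambda y,\lambda^2z)$. Neither \ref{lattice} nor \ref{metab} applies to this group, and we obtain the noetherian property only for the larger ring $\cV[G]^\dag_{\ell_S}$.
\end{rem}

\end{document}
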